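\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{defi}{Definition}

\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{mainlem}[defi]{Main Lemma}
\newtheorem{ques}[defi]{Question}
\newtheorem{obs}[defi]{Observation}

\newcounter{enuroman}
\renewcommand{\theenuroman}{\roman{enuroman}}
\newenvironment{romanenumerate}{\begin{list}{\rm (\theenuroman)}{\usecounter{enuroman}
    \setlength{\labelwidth}{1cm}}}
   {\end{list}}

\newcommand{\re}{{\upharpoonright}}
\newcommand{\sub}{\subseteq}
\newcommand{\sem}{\setminus}
\newcommand{\M}{{\cal M}}
\newcommand{\D}{{\cal D}}
\newcommand{\E}{{\cal E}}
\newcommand{\A}{{\cal A}}
\newcommand{\NN}{{\mathfrak N}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\add}{{\mathsf{add}}}
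\newcommand{\cov}{{\mathsf{cov}}}
\newcommand{\non}{{\mathsf{non}}}
\newcommand{\cof}{{\mathsf{cof}}}
\newcommand{\cf}{{\mathrm{cf}}}
\newcommand{\dom}{{\mathrm{dom}}}
\newcommand{\ran}{{\mathrm{ran}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The higher Cicho\'n diagram in the absence of $0^\#$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that an inaccessible cardinal is not enough to split the higher Cicho\'n diagram horizontally. If $\kappa$ is strongly inaccessible but not Mahlo and $0^\#$ does not exist, then $\add(\M_\kappa)=\bb_\kappa=\non(\M_\kappa)$ and $\cov(\M_\kappa)=\dd_\kappa=\cof(\M_\kappa)$. In ZFC, the same equalities follow from $\diamondsuit(S)$ for any stationary $S\sub\kappa$ which does not reflect at inaccessibles. Thus Shelah's inequality $\cov(\M_\kappa)<\dd_\kappa$, and the three related inequalities asked about by Brendle, Brooke-Taylor, Friedman and Montoya, have at least the consistency strength of a Mahlo cardinal, and at the least inaccessible each of them implies that $0^\#$ exists. For regular $\kappa$ with $2^{<\kappa}>\kappa^+$ we show that $\cof(\M_\kappa)=2^{2^{<\kappa}}$ unless $0^\#$ exists, which bears on a question of Brendle.
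\end{abstract}


\section{Introduction}

Cicho\'n's diagram records the inequalities between the cardinal invariants of measure and category and the numbers $\bb$ and $\dd$. Every inequality between two of its entries which is not recorded there can be refuted by forcing, and no large cardinals are needed for this~\cite[Chapter 7]{BJ95}. Brendle, Brooke-Taylor, Friedman and Montoya~\cite{BBFM} constructed a version of the diagram for the space $2^\kappa$, where $\kappa$ is regular and uncountable. For strongly inaccessible $\kappa$ its middle part looks exactly like the classical one. It has two columns,
\[ \add(\M_\kappa)\leq\bb_\kappa\leq\non(\M_\kappa) \quad\mbox{and}\quad \cov(\M_\kappa)\leq\dd_\kappa\leq\cof(\M_\kappa), \]
and each entry of the first column is at most the corresponding entry of the second.

Separating the columns from each other is easy: add many $\kappa$-Cohen functions. A \emph{horizontal} split, that is, a strict inequality inside a column, is another matter. Shelah~\cite{Sh20} obtained $\cov(\M_\kappa)<\dd_\kappa$ by a difficult iteration starting from a supercompact cardinal. The consistency of $\bb_\kappa<\non(\M_\kappa)$, $\add(\M_\kappa)<\bb_\kappa$ and $\dd_\kappa<\cof(\M_\kappa)$, for inaccessible or even supercompact $\kappa$, is asked in~\cite[Questions 20 and 84]{BBFM}. The difficulty is attributed there to the lack of preservation theorems for iterations. Van der Vlugt's survey~\cite{vdV} goes through the analogues of the classical forcing notions and explains where each of them breaks down. We are not aware of an earlier result showing that anything beyond the inaccessibility of $\kappa$ is needed.

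In this paper we show that the obstacle does not lie in the methods. Our main result (Theorem~\ref{main} and Corollary~\ref{main-cor}) is the following.
\begin{quote}
\emph{If $0^\#$ does not exist and $\kappa$ is strongly inaccessible but not Mahlo, then}
\[ \add(\M_\kappa)=\bb_\kappa=\non(\M_\kappa) \quad\mbox{\emph{and}}\quad \cov(\M_\kappa)=\dd_\kappa=\cof(\M_\kappa). \]
\end{quote}
No assumption is made on how the universe was obtained. Consequently, a horizontal split at an inaccessible $\kappa$ implies that $\kappa$ is Mahlo in $L$, and none of the four inequalities can be shown consistent from inaccessible cardinals alone.

The proof has two parts. First we isolate a weak diamond principle, in which functions are guessed by slaloms, and show in ZFC that it turns eventually different functions into dominating ones (Theorem~\ref{tukey}). This part already gives the equalities from $\diamondsuit(S)$ for a suitable $S$. It is related to Sierpi\'nski's onto mapping principle, and to the work of Inamdar and Rinot~\cite{IR}, who derive such principles from diamonds on non-reflecting sets. Next we prove the guessing principle at every non-Mahlo inaccessible from the covering lemma. Here the closest earlier result is Jensen's theorem that, in the absence of $0^\#$, diamond holds at every \emph{Mahlo} cardinal (see Zeman~\cite{Ze}). Our argument applies to the other inaccessibles. If guessing fails, we use the failure $\omega_1$ times and obtain a single function which, below stationarily many $\delta$, eventually agrees with the characteristic function of a fine-structural hull. Pressing down then gives an impossible embedding. Interleaving functions in order to get an exact upper bound is a standard device of Shelah's pcf theory. That characteristic functions of such hulls are continuous and tree-like is also known; see Adolf and Ben-Neria~\cite{AB}. We prove the version we need.

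We also consider the degenerate case $2^{<\kappa}>\kappa$. Following up on~\cite[Question 32]{BBFM}, Brendle~\cite[Question 11]{Br} asked whether $\cof(\M_\kappa)$ can then be smaller than its trivial upper bound $2^{2^{<\kappa}}$. We show that if $2^{<\kappa}>\kappa^+$, this too would need large cardinals (Corollary~\ref{deg-cor}).

We do not determine the exact consistency strength of a horizontal split, and Brendle's question is left open for $2^{<\kappa}=\kappa^+$; see Questions~\ref{strength-ques} and~\ref{deg-ques}.

Section~\ref{prelim} collects definitions and the published results we use. Section~\ref{zfc} introduces the guessing principle and derives the equalities from it. In Section~\ref{nonmahlo} we prove the principle at non-Mahlo inaccessibles. Section~\ref{degenerate}, which is independent of Sections~\ref{zfc} and~\ref{nonmahlo}, treats the degenerate case.


\section{Preliminaries} \label{prelim}

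Throughout, $\kappa$ is regular and uncountable, and ``inaccessible'' means strongly inaccessible. The sets $\{x\in2^\kappa: s\sub x\}$, $s\in2^{<\kappa}$, are a base for the topology of $2^\kappa$. A set is \emph{meager} if it is a union of $\kappa$ many nowhere dense sets. No non-empty open set is meager. We write $\M_\kappa$ for the ideal of meager sets, and $\add$, $\cov$, $\non$, $\cof$ have their usual meaning.

\begin{defi}
For $f,g\in\kappa^\kappa$ write $f\leq^* g$ if $f(\eta)\leq g(\eta)$ for all large enough $\eta<\kappa$, and $f\neq^* g$ if $f(\eta)\neq g(\eta)$ for all large enough $\eta<\kappa$. Let $\D_\kappa=(\kappa^\kappa,\kappa^\kappa,\leq^*)$ and $\E_\kappa=(\kappa^\kappa,\kappa^\kappa,\neq^*)$.

For a triple ${\mathbb A}=(A_-,A_+,A)$, let $\|{\mathbb A}\|$ be the least size of a set $Y\sub A_+$ such that each $x\in A_-$ is $A$-related to a member of $Y$. Let $\|{\mathbb A}^\bot\|$ be the least size of a set $X\sub A_-$ such that no $y\in A_+$ satisfies $xAy$ for all $x\in X$. Thus $\dd_\kappa=\|\D_\kappa\|$ and $\bb_\kappa=\|\D_\kappa^\bot\|$.

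Write ${\mathbb A}\preceq{\mathbb B}$ if there are maps $\Phi_-:B_-\to A_-$ and $\Phi_+:A_+\to B_+$ such that $\Phi_-(x)\,A\,y$ implies $x\,B\,\Phi_+(y)$. In this case $\|{\mathbb A}\|\geq\|{\mathbb B}\|$ and $\|{\mathbb A}^\bot\|\leq\|{\mathbb B}^\bot\|$.
\end{defi}

\begin{thm}{\rm (\cite[Observation 17, Corollaries 19 and 33]{BBFM})} \label{known}
Let $\kappa$ be inaccessible.
\begin{romanenumerate}
\item $\D_\kappa\preceq\E_\kappa$.
\item {\rm (Landver; Blass, Hyttinen and Zhang)} $\|\E_\kappa\|=\cov(\M_\kappa)$ and $\|\E_\kappa^\bot\|=\non(\M_\kappa)$.
\item $\add(\M_\kappa)=\min\{\bb_\kappa,\cov(\M_\kappa)\}$ and $\cof(\M_\kappa)=\max\{\dd_\kappa,\non(\M_\kappa)\}$.
\end{romanenumerate}
\end{thm}

We next recall Jensen's covering lemma and its standard consequences. The successor of $\gamma$ as computed in $L$ is denoted by $\gamma^{+L}$.

\begin{thm}{\rm (Jensen; see~\cite{DJ}, \cite[Chapter V]{De})} \label{covering}
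Assume $0^\#$ does not exist. Then every set $X\sub L$ is contained in some $Y\in L$ with $|Y|\leq|X|+\aleph_1$. Consequently:
\begin{romanenumerate}
\item every singular cardinal $\delta$ is singular in $L$ and satisfies $\delta^{+L}=\delta^+$;
\item $2^\delta=\delta^+$ for every singular strong limit cardinal $\delta$;
\item $\cf([\theta]^\lambda,\sub)=\theta$ whenever $\cf(\theta)>\lambda\geq\aleph_1$.
\end{romanenumerate}
\end{thm}

Finally we need some fine structure~\cite[Sections 2--4]{Je}. Let $\rho^n_\alpha$ be the $n$-th projectum of $J_\alpha$ and $A^n_\alpha$ its $n$-th standard code. The \emph{$n$-th reduct} is the amenable structure $\NN^n_\alpha=(J_{\rho^n_\alpha},\in,A^n_\alpha)$, where $\rho^0_\alpha=\alpha$ and $A^0_\alpha=\emptyset$. In (F1) and (F2) parameters are allowed.
\begin{itemize}
\item[(F1)] For $n\geq1$, $\rho^n_\alpha$ is the least $\rho$ such that some $\Sigma_n(J_\alpha)$ subset of $\omega\rho$ is not in $J_\alpha$. It is also the least $\rho$ such that some $\Sigma_n(J_\alpha)$ function maps a subset of $\omega\rho$ onto $J_\alpha$.
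\item[(F2)] A subset of $J_{\rho^n_\alpha}$ is $\Sigma_1(\NN^n_\alpha)$ if and only if it is $\Sigma_{n+1}(J_\alpha)$.
\item[(F3)] The reducts have $\Sigma_1$ Skolem functions $h(k,x)$, $k\in\omega$, all defined by the same parameter-free $\Sigma_1$ formula.
\item[(F4)] (Downward extension of embeddings.) The transitive collapse of a $\Sigma_1$-elementary substructure of $\NN^n_\alpha$ is of the form $\NN^n_{\bar\alpha}$. The inverse of the collapsing map extends to a $\Sigma_{n+1}$-elementary embedding of $J_{\bar\alpha}$ into $J_\alpha$.
\end{itemize}


\section{$ZFC$-results} \label{zfc}

In this section $\kappa$ is inaccessible and $S\sub\kappa$ is a set of uncountable strong limit cardinals.

\subsection{Guessing by slaloms}

\begin{defi}
Let $\delta\leq\kappa$ be a limit ordinal. A \emph{$\delta$-slalom} is a function $\varphi$ with domain $\delta$ such that $\varphi(\eta)\sub\kappa$ and $|\varphi(\eta)|\leq|\eta|+\aleph_0$ for all $\eta<\delta$. If $\varphi$ is a $\delta$-slalom and $\psi$ is a slalom whose domain includes $\delta$, then $\varphi\sub^*\psi$ means that $\varphi(\eta)\sub\psi(\eta)$ for all large enough $\eta<\delta$.

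Given $\delta$-slaloms $\varphi_\delta$ for $\delta\in S$, and $e\in\kappa^\kappa$, put
\[ S_e=\{\delta\in S: e(\eta)\in\varphi_\delta(\eta)\mbox{ for unboundedly many }\eta<\delta\}. \]
We call $(\varphi_\delta:\delta\in S)$ a \emph{guessing sequence} if $S_e$ is unbounded in $\kappa$ for every $e\in\kappa^\kappa$.
\end{defi}

\begin{obs} \label{diamond}
\begin{romanenumerate}
\item If $\diamondsuit(S)$ holds, then $S$ carries a guessing sequence.
\item A guessing sequence remains one in every $<\kappa$-closed forcing extension.
\end{romanenumerate}
\end{obs}

\begin{proof}
(i) Take $e_\delta\in\delta^\delta$ such that each $e\in\kappa^\kappa$ satisfies $e\re\delta=e_\delta$ for stationarily many $\delta\in S$. Put $\varphi_\delta(\eta)=\{e_\delta(\eta)\}$.

(ii) Given a condition $p$ and a name $\dot e$, find $e\in\kappa^\kappa$ and a decreasing sequence $(p_\eta:\eta<\kappa)$ below $p$ such that $p_\eta$ forces $\dot e\re\eta=e\re\eta$. For every $\delta\in S_e$, the condition $p_\delta$ forces $\delta\in S_{\dot e}$.
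\end{proof}

We say that $S$ \emph{does not reflect at inaccessibles} if $S\cap\beta$ is nonstationary in $\beta$ for every inaccessible $\beta<\kappa$. If $\kappa$ is not Mahlo, then there is a club $E\sub\kappa$ of singular strong limit cardinals. Such a club is bounded in every inaccessible $\beta<\kappa$, so it does not reflect at inaccessibles.

\begin{lem} \label{patch}
Assume $S$ does not reflect at inaccessibles, and let $\varphi_\delta$ be a $\delta$-slalom for each $\delta\in S$. Then for every $\beta<\kappa$ there is a $\kappa$-slalom $\psi_\beta$ such that $\varphi_\delta\sub^*\psi_\beta$ for all $\delta\in S\cap\beta$.
\end{lem}

\begin{proof}
We use induction on $\beta$. Let $\psi_0$ have empty values. To get $\psi_{\beta+1}$, take the pointwise union of $\psi_\beta$ and $\varphi_\beta$ if $\beta\in S$, and take $\psi_\beta$ otherwise. If $\beta$ is a limit and $S\cap\beta$ is bounded in $\beta$, an earlier slalom works. In the remaining case $\beta$ is an uncountable strong limit cardinal.

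Suppose $\beta$ is singular. Let $(\beta_j:j<\tau)$ be increasing and cofinal in $\beta$, where $\tau=\cf(\beta)<\beta_0$. Put $\psi_\beta(\eta)=\psi_{\beta_0}(\eta)$ for $\eta<\tau$, and $\psi_\beta(\eta)=\bigcup_{j<\tau}\psi_{\beta_j}(\eta)$ for $\eta\geq\tau$. This is a slalom. It contains $\psi_{\beta_0}$ everywhere, which takes care of all $\delta<\beta_0$. It contains each $\psi_{\beta_j}$ from $\tau$ on, which takes care of all $\delta\geq\beta_0$.

Suppose $\beta$ is inaccessible. Choose a club $c\sub\beta$ disjoint from $S$. For $\eta<\beta$ put $\psi_\beta(\eta)=\psi_{\min(c\sem(\eta+1))}(\eta)$, and let $\psi_\beta$ be empty from $\beta$ on. If $\delta\in S\cap\beta$, then $c\cap\delta$ is bounded in $\delta$ and $\beta'=\min(c\sem\delta)>\delta$. So $\psi_\beta$ agrees with $\psi_{\beta'}$ on a final segment of $\delta$.
\end{proof}

\subsection{Eventually different functions and dominating functions}

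\begin{thm} \label{tukey}
Assume $S$ does not reflect at inaccessibles and carries a guessing sequence. Then $\E_\kappa\preceq\D_\kappa$. That is, there are $\Phi_-,\Phi_+:\kappa^\kappa\to\kappa^\kappa$ such that $\Phi_-(f)\neq^*e$ implies $f\leq^*\Phi_+(e)$.
\end{thm}

\begin{proof}
Let $(\varphi_\delta:\delta\in S)$ be a guessing sequence, and let $\psi_\beta$, $\beta<\kappa$, be given by Lemma~\ref{patch}.

We first fix the usual coding of slaloms by functions. Partition $\kappa$ into consecutive intervals $I_\eta$, $\eta<\kappa$, with $|I_\eta|=|\eta|+\aleph_0$. For each $\eta$, code the functions from $I_\eta$ to $\kappa$ bijectively by the ordinals below $\kappa$. For $e\in\kappa^\kappa$ let $\hat e(\eta)$ be the code of $e\re I_\eta$. For a $\kappa$-slalom $\psi$ and $\eta<\kappa$, choose functions $s_j:I_\eta\to\kappa$, $j\in I_\eta$, which include all functions coded by members of $\psi(\eta)$. Put $\check\psi(j)=s_j(j)$. Then
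\begin{equation} \label{coding}
\hat e(\eta)\in\psi(\eta) \quad\Longrightarrow\quad e(j)=\check\psi(j)\mbox{ for some }j\in I_\eta.
\end{equation}

For $f\in\kappa^\kappa$, let $n_f(\eta)$ be the least $\beta>\eta$ which is closed under $f$. Define the slalom $\psi^f$ by $\psi^f(\eta)=\psi_{n_f(\eta)}(\eta)$, and put
\[ \Phi_-(f)=\check{\psi^f}, \qquad \Phi_+(e)(\eta)=\min(S_{\hat e}\sem(\eta+1)). \]

Suppose $f(\eta_0)>\Phi_+(e)(\eta_0)$. Let $\delta=\Phi_+(e)(\eta_0)$ and $\beta=n_f(\eta_0)$. Then $\eta_0<\delta<f(\eta_0)<\beta$, and $\psi^f$ agrees with $\psi_\beta$ on $[\eta_0,\beta)$. Hence $\varphi_\delta\sub^*\psi^f$. Since $\delta\in S_{\hat e}$, there is $\eta\in[\eta_0,\delta)$ with $\hat e(\eta)\in\psi^f(\eta)$. By (\ref{coding}), $e$ and $\Phi_-(f)$ agree somewhere on $I_\eta$. If $f\not\leq^*\Phi_+(e)$, this happens for unboundedly many $\eta_0$, and $\Phi_-(f)\neq^*e$ fails.
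\end{proof}

Say that \emph{the columns collapse at $\kappa$} if
\[ \add(\M_\kappa)=\bb_\kappa=\non(\M_\kappa) \quad\mbox{and}\quad \cov(\M_\kappa)=\dd_\kappa=\cof(\M_\kappa). \]

\begin{cor} \label{collapse}
Assume $S$ does not reflect at inaccessibles and carries a guessing sequence.
\begin{romanenumerate}
\item The columns collapse at $\kappa$, in $V$ and in every $<\kappa$-closed forcing extension of $V$.
\item Every $<\kappa$-closed forcing which adds a function in $\kappa^\kappa$ eventually different from all ground model functions adds a function dominating all ground model functions.
\end{romanenumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{tukey} and Theorem~\ref{known}~(i), (ii), we have $\non(\M_\kappa)=\bb_\kappa$ and $\cov(\M_\kappa)=\dd_\kappa$. Since $\bb_\kappa\leq\dd_\kappa$, Theorem~\ref{known}~(iii) gives the other two equalities. A $<\kappa$-closed forcing adds no bounded subsets of $\kappa$, so by Observation~\ref{diamond} the hypothesis persists in its extensions. For (ii), note that $\Phi_-(f)$ may be taken in $V$ whenever $f\in V$. So if $e$ is eventually different over $V$, then $\Phi_+(e)$ is dominating over $V$.
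\end{proof}

\begin{cor} \label{diamond-cor}
The columns collapse at $\kappa$ if $\diamondsuit(T)$ holds for some stationary $T\sub\kappa$ which does not reflect at inaccessibles. In particular, they collapse if $\kappa$ is not Mahlo and $\diamondsuit_\kappa$ holds.
\end{cor}

\begin{proof}
Diamond is unaffected by intersecting with a club. Apply Observation~\ref{diamond} and Corollary~\ref{collapse} to the set of uncountable strong limit cardinals in $T$, or to a club of singular strong limit cardinals, respectively.
\end{proof}

In $L$, every inaccessible which is not weakly compact has a non-reflecting stationary subset on which diamond holds~\cite[Section 6]{Je}. So no $<\kappa$-closed forcing over $L$ splits the diagram horizontally at such a cardinal.


\section{Inaccessible cardinals which are not Mahlo} \label{nonmahlo}

Corollary~\ref{diamond-cor} does not settle the non-Mahlo case, because diamond can fail at the least inaccessible~\cite{Go}. We now construct a guessing sequence without using diamond.

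In this section we assume that $0^\#$ does not exist and that $\kappa$ is inaccessible but not Mahlo. Fix a club $E\sub\kappa$ of singular strong limit cardinals. By Theorem~\ref{covering}, $2^\gamma=\gamma^+=\gamma^{+L}$ for all $\gamma\in E$. For an uncountable cardinal $\delta$ put
\[ \Pi_\delta=L\cap\prod_{\omega\leq\gamma<\delta}\gamma^{+L}. \]

\subsection{Functions into successors}

The first lemma says that below $\kappa$ such functions have constructible bounds. The second says that, if guessing fails, then any prescribed bounds can be exceeded simultaneously.

\begin{lem} \label{bound}
Let $u\in\prod_{\gamma\in E}\gamma^+$ and $\delta\in E$. Then there is $g\in\Pi_\delta$ with $u(\gamma)\leq g(\gamma)$ for all $\gamma\in E\cap\delta$.
\end{lem}

\begin{proof}
We use induction on $\delta$. There is nothing to do for $\delta=\min E$. If $E\cap\delta$ has a largest element $\delta_0$, extend a bound for $\delta_0$ by the value $u(\delta_0)$ at $\delta_0$ and by $0$ elsewhere.

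Otherwise choose $\delta_j\in E$, $j<\cf(\delta)$, cofinal in $\delta$, with bounds $g_j\in\Pi_{\delta_j}$. As $\delta$ is singular, Theorem~\ref{covering} gives an infinite $Y\in L$ of size less than $\delta$ which contains all $g_j$. We may assume that each $y\in Y$ is a function on an interval $[\omega,\beta)$, $\beta<\delta$, with $y(\gamma)<\gamma^{+L}$ for all $\gamma\in\dom(y)$. Let $\tau<\delta$ be the size of $Y$ in $L$, and fix $j$ with $\delta_j>\tau$. Put $g(\gamma)=g_j(\gamma)$ for $\gamma<\tau$, and
\[ g(\gamma)=\sup\{y(\gamma):y\in Y,\ \gamma\in\dom(y)\} \]
for $\tau\leq\gamma<\delta$. Then $g\in\Pi_\delta$ is as required.
\end{proof}

\begin{lem} \label{dominate}
Assume $E$ carries no guessing sequence. For each $\delta\in E$ let $G_\delta\sub\Pi_\delta$ have size at most $\delta$. Then there are $u\in\prod_{\gamma\in E}\gamma^+$ and a club $D\sub E$ with the following property: for all $\delta\in D$ and $g\in G_\delta$ there is $\eta<\delta$ such that $g(\gamma)<u(\gamma)$ for all $\gamma\in D\cap(\eta,\delta)$.
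\end{lem}

\begin{proof}
Enumerate $G_\delta$ as $\{g_{\delta,j}:j<\delta\}$, assuming without loss of generality that it is non-empty. For $\gamma\in E\cap\delta$ put $g_\delta(\gamma)=\sup_{j<\gamma}g_{\delta,j}(\gamma)<\gamma^+$. It suffices to dominate $g_\delta$.

For each $\gamma\in E$ fix an enumeration $(x^\gamma_\zeta:\zeta<\gamma^+)$ of $\gamma^\gamma$. Given $\gamma<\delta$ in $E$, list the functions $x^\gamma_\zeta$, $\zeta\leq g_\delta(\gamma)$, as $(y_j:j<\gamma)$. Define a $\gamma$-slalom by $\varphi^\delta_\gamma(\eta)=\{y_j(\eta):j<\eta\}$. By Lemma~\ref{patch} there is a $\delta$-slalom $\varphi_\delta$ with $\varphi^\delta_\gamma\sub^*\varphi_\delta$ for all $\gamma\in E\cap\delta$. Thus
\begin{equation} \label{capture}
\zeta\leq g_\delta(\gamma)\quad\Longrightarrow\quad x^\gamma_\zeta(\eta)\in\varphi_\delta(\eta)\mbox{ for all large enough }\eta<\gamma.
\end{equation}

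Since $(\varphi_\delta:\delta\in E)$ is not a guessing sequence, there is $e\in\kappa^\kappa$ such that $E_e$ is bounded. Let $D$ consist of those members of $E$ above $\sup E_e$ which are closed under $e$. For $\gamma\in D$ define $u(\gamma)$ by $e\re\gamma=x^\gamma_{u(\gamma)}$, and let $u$ be $0$ elsewhere.

Let $\delta\in D$. There is $\eta_0<\delta$ with $e(\eta)\notin\varphi_\delta(\eta)$ for all $\eta\in[\eta_0,\delta)$. By (\ref{capture}), $u(\gamma)>g_\delta(\gamma)$ for all $\gamma\in D\cap(\eta_0,\delta)$.
\end{proof}

\subsection{Characteristic functions of hulls}

Call $(\delta,\xi)$ a \emph{suitable pair} if $\delta\in E$, $\delta<\xi<\delta^+$, $L_\xi\prec L_{\delta^+}$, and $\cf(\xi)>\omega$. Then $L_\xi=J_\xi$ is a model of ZF without the power set axiom, and $\delta$ is its largest cardinal. We attach a structure to such a pair, as in Jensen's proof of $\square_\delta$.

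Let $\alpha\geq\xi$ be least such that some subset of $\delta$ which is not in $L_\xi$ is definable over $J_\alpha$. Then $\alpha>\xi$, and every subset of $\delta$ in $J_\alpha$ belongs to $L_\xi$. By (F1) there is a least $n\geq0$ with $\rho^{n+1}_\alpha\leq\delta$. Put $\rho=\rho^n_\alpha$ and $\NN=\NN^n_\alpha$. We have $\rho\geq\xi$. This is clear if $n=0$. If $n>0$ and $\rho<\xi$, then $L_\xi$ contains a map of $\delta$ onto $\omega\rho$, and (F1) gives $\rho^n_\alpha\leq\delta$, contrary to the choice of $n$.

Say that a set \emph{generates} a reduct if no proper $\Sigma_1$-elementary substructure includes it. By (F1) and (F2), $\delta\cup p$ generates $\NN$ for some finite set of ordinals $p$. Let $p$ be the least such set in the usual well-order, in which $q$ precedes $q'$ if the largest element of their symmetric difference lies in $q'$. Let $h$ be the Skolem function of $\NN$. For $\omega\leq\gamma<\delta$ put
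\begin{eqnarray*}
H(\gamma)&=&\{h(k,\la a,p\ra):k\in\omega,\ a\in[\gamma+1]^{<\omega}\},\\
\chi(\gamma)&=&\sup\{y+1:y\in H(\gamma)\cap\gamma^{+L}\}.
\end{eqnarray*}
So $H(\gamma)$ is the least $\Sigma_1$-elementary substructure of $\NN$ including $(\gamma+1)\cup p$, and $\NN$ is the increasing union of the $H(\gamma)$. The objects attached to a second pair $(\delta',\xi')$ are marked with a prime.

\begin{mainlem} \label{hulls}
Let $(\delta,\xi)$ be a suitable pair.
\begin{romanenumerate}
\item If $g\in\Pi_\delta\cap L_\xi$, then $g(\gamma)<\chi(\gamma)$ for all large enough $\gamma<\delta$.
\item The function $\chi$ is the pointwise supremum of a pointwise non-decreasing sequence of members of $\Pi_\delta\cap L_\xi$ whose length has uncountable cofinality.
\item Let $(\delta',\xi')$ be a suitable pair with $n'=n$, and let $\gamma\in E$ be below $\delta$ and $\delta'$. Assume $\delta\in H(\gamma)$, $\delta'\in H'(\gamma)$, and $\chi(\gamma)=\chi'(\gamma)$. Then there is an isomorphism between the substructures $H(\gamma)$ and $H'(\gamma)$ which fixes each ordinal $\leq\gamma$ and sends $p$ to $p'$.
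\end{romanenumerate}
\end{mainlem}

\begin{proof}
(i) For all large enough $\gamma$ we have $g\in H(\gamma)$, and hence $g(\gamma)\in H(\gamma)\cap\gamma^{+L}$.

(ii) Write $h(k,x)=y$ in the form $\exists z\,\vartheta(z,k,x,y)$, where $\vartheta$ is $\Sigma_0$ over $\NN$. Let $(S_\sigma:\sigma<\omega\rho)$ be Jensen's increasing sequence of transitive members of $J_\rho$ with union $J_\rho$. Put
\[ h_\sigma=\{(k,x,y):k\in\omega,\ x,y\in S_\sigma,\ \exists z\in S_\sigma\;\vartheta(z,k,x,y)\}. \]
By amenability $h_\sigma\in J_\rho$, and $h$ is the increasing union of the $h_\sigma$. Define $H_\sigma(\gamma)$ and $\chi_\sigma(\gamma)$ like $H(\gamma)$ and $\chi(\gamma)$, using $h_\sigma$ in place of $h$. Then the $\chi_\sigma$ belong to $\Pi_\delta$, are pointwise non-decreasing in $\sigma$, and have supremum $\chi$. Each $\chi_\sigma$ is a subset of $\delta\times\delta$ which is $\Sigma_0$-definable from $h_\sigma$, $p$, and members of $L_\xi$. So it lies in $J_\rho$, and therefore in $L_\xi$.

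It remains to see that $\cf(\omega\rho)>\omega$. The sets $X_\sigma=\xi\cap\bigcup_{\gamma<\delta}H_\sigma(\gamma)$ increase with $\sigma$ and have union $\xi$. We claim that each of them is bounded in $\xi$. Indeed, $X_\sigma$ is the image of a subset of $\delta$ under a function in $J_\alpha$. Also, $J_\alpha$ contains the sequence which assigns to each non-zero $\zeta<\xi$ the $L$-least surjection of $\delta$ onto $\zeta$, because this sequence is definable over $L_\xi$. If $X_\sigma$ were unbounded, $J_\alpha$ would thus contain a map of $\delta$ onto $\xi$, and so a prewellordering of $\delta$ of length $\xi$. This would be coded by a subset of $\delta$ in $J_\alpha\sem L_\xi$, which is impossible. Since $\cf(\xi)>\omega$, the claim yields $\cf(\omega\rho)>\omega$.

(iii) By (F4), the transitive collapse of $H(\gamma)$ is a reduct $\bar\NN=\NN^n_{\bar\alpha}$. Let $\pi:J_{\bar\alpha}\to J_\alpha$ extend the inverse of the collapsing map as in (F4), and let $\bar p=\pi^{-1}(p)$. It suffices to show that $\bar\NN$ and $\bar p$ are determined by $\gamma$, $n$, and $\chi(\gamma)$.

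Since $\delta\in H(\gamma)$, we have $L_\delta\in H(\gamma)$, and so $\gamma^{+L}\in H(\gamma)$. The set $H(\gamma)\cap\gamma^{+L}$ is transitive because $\gamma+1\sub H(\gamma)$. Hence it equals $\chi(\gamma)$, and $\pi(\chi(\gamma))=\gamma^{+L}$. Therefore $\chi(\gamma)$ is a cardinal in $J_{\bar\alpha}$. On the other hand, $(\gamma+1)\cup\bar p$ generates $\bar\NN$, and the Skolem function of $\bar\NN$ is definable over $J_{\bar\alpha}$. So $J_{\bar\alpha+1}$ contains a map of $\gamma$ onto $\chi(\gamma)$. Thus $\bar\alpha$ is the last stage at which $\chi(\gamma)$ is a cardinal. This determines $\bar\alpha$, and with $n$ it determines $\bar\NN$.

Finally, $\bar p$ is the least finite set of ordinals $q$ such that $(\gamma+1)\cup q$ generates $\bar\NN$. For suppose $q$ is such a set and precedes $\bar p$. Then $\bar p$ is $\Sigma_1$-definable in $\bar\NN$ from $q$ and ordinals $\leq\gamma$. So $p$ is $\Sigma_1$-definable in $\NN$ from $\pi(q)$ and ordinals $\leq\gamma$. Hence $\delta\cup\pi(q)$ generates $\NN$, while $\pi(q)$ precedes $p$, a contradiction.
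\end{proof}

\subsection{The main theorem}

\begin{thm} \label{main}
Assume $0^\#$ does not exist and $\kappa$ is inaccessible but not Mahlo. Then every club $E\sub\kappa$ of singular strong limit cardinals carries a guessing sequence.
\end{thm}

\begin{proof}
Suppose not. By recursion on $i<\omega_1$ we choose ordinals $\xi_i(\delta)$ for $\delta\in E$, a function $u_i\in\prod_{\gamma\in E}\gamma^+$, and a club $D_i\sub E$ such that:
\begin{enumerate}
\item $\delta<\xi_i(\delta)<\delta^+$, $L_{\xi_i(\delta)}\prec L_{\delta^+}$, and $\xi_j(\delta)<\xi_i(\delta)$ for $j<i$;
\item for each $j<i$, some $g\in\Pi_\delta\cap L_{\xi_i(\delta)}$ satisfies $u_j\leq g$ on $E\cap\delta$;
\item if $\delta\in D_i$ and $g\in\Pi_\delta\cap L_{\xi_i(\delta)}$, then there is $\eta<\delta$ such that $g<u_i$ on $D_i\cap(\eta,\delta)$;
\item $u_j\leq u_i$ pointwise for $j<i$.
\end{enumerate}
At stage $i$, first use Lemma~\ref{bound} and $\Pi_\delta\sub L_{\delta^+}$ to choose the $\xi_i(\delta)$. Then apply Lemma~\ref{dominate} to the sets $G_\delta=\Pi_\delta\cap L_{\xi_i(\delta)}$, and increase the resulting function to get clause~4.

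Put $D=\bigcap_{i<\omega_1}D_i$, $u=\sup_{i<\omega_1}u_i$, and $\xi(\delta)=\sup_{i<\omega_1}\xi_i(\delta)$. Let $T$ be the stationary set of limit points of $D$ of cofinality $\omega$. For $\delta\in T$ the pair $(\delta,\xi(\delta))$ is suitable. Write $\NN_\delta$, $n_\delta$, $p_\delta$, $h_\delta$, $H_\delta$, $\chi_\delta$ for the objects attached to it. We claim:
\begin{equation} \label{exact}
\mbox{for each }\delta\in T\mbox{ there is }\eta<\delta\mbox{ such that }\chi_\delta=u\mbox{ on }D\cap(\eta,\delta).
\end{equation}

To prove this, fix a sequence $(\eta_m:m\in\omega)$ cofinal in $\delta$. By clause~2 and Main Lemma~\ref{hulls}~(i), for every $i<\omega_1$ there is $m$ such that $u_i<\chi_\delta$ on $E\cap(\eta_m,\delta)$. The same $m$ works for unboundedly many $i$. By clause~4, $u\leq\chi_\delta$ on $E\cap(\eta_m,\delta)$ for this $m$.

Conversely, consider the sequence given by Main Lemma~\ref{hulls}~(ii). Each of its members $g$ lies in some $L_{\xi_i(\delta)}$. By clause~3 there is $m$ such that $g<u_i\leq u$ on $D\cap(\eta_m,\delta)$. As the length of the sequence has uncountable cofinality, the same $m$ works for cofinally many members. Hence $\chi_\delta\leq u$ on $D\cap(\eta_m,\delta)$ for this $m$, and (\ref{exact}) follows.

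For each $\delta\in T$ we can also write $\delta=h_\delta(k,\la a,p_\delta\ra)$ with $k\in\omega$ and $a\in[\delta]^{<\omega}$. Increase the ordinal $\eta$ of (\ref{exact}) so that $a\sub\eta$. By Fodor's lemma there are $\delta<\delta'$ in $T$ with the same $\eta$, $k$, $a$, and with $n_\delta=n_{\delta'}$.

For every $\gamma\in D\cap(\eta,\delta)$ we now have $\delta\in H_\delta(\gamma)$, $\delta'\in H_{\delta'}(\gamma)$, and
\[ \chi_\delta(\gamma)=u(\gamma)=\chi_{\delta'}(\gamma). \]
So Main Lemma~\ref{hulls}~(iii) applies to all these $\gamma$, and they are unbounded in $\delta$. Hence, for every $\Sigma_1$ formula $\phi$ and every finite tuple $\vec\zeta$ of ordinals below $\delta$,
\[ \NN_\delta\models\phi(\vec\zeta,p_\delta)\quad\Longleftrightarrow\quad\NN_{\delta'}\models\phi(\vec\zeta,p_{\delta'}). \]
Since $\delta\cup p_\delta$ generates $\NN_\delta$, it follows from (F3) that
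\[ \iota\bigl(h_\delta(l,\la b,p_\delta\ra)\bigr)=h_{\delta'}(l,\la b,p_{\delta'}\ra)\qquad(l\in\omega,\ b\in[\delta]^{<\omega}) \]
defines a $\Sigma_1$-elementary embedding $\iota:\NN_\delta\to\NN_{\delta'}$ which is the identity on the ordinals below $\delta$. By the choice of $k$ and $a$ we have $\iota(\delta)=\delta'$.

But $\delta$ is singular in $L$ by Theorem~\ref{covering}, and hence in $L_{\xi(\delta)}$. So $\NN_\delta$ contains a cofinal map $c:\tau\to\delta$ with $\tau<\delta$. Then $\iota(c)$ maps $\iota(\tau)=\tau$ cofinally into $\delta'$, whereas $\iota(c)(\zeta)=\iota(c(\zeta))=c(\zeta)<\delta$ for all $\zeta<\tau$. This contradiction proves the theorem.
\end{proof}

We now drop the standing assumptions of this section.

\begin{cor} \label{main-cor}
Let $\kappa$ be inaccessible. Assume that one of
\[ \add(\M_\kappa)<\bb_\kappa,\quad \bb_\kappa<\non(\M_\kappa),\quad \cov(\M_\kappa)<\dd_\kappa,\quad \dd_\kappa<\cof(\M_\kappa) \]
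holds. Then $\kappa$ is Mahlo or $0^\#$ exists. In either case $\kappa$ is Mahlo in $L$. If $\kappa$ is the least inaccessible, then $0^\#$ exists.
\end{cor}

\begin{proof}
The first assertion follows from Theorem~\ref{main} and Corollary~\ref{collapse}, and the last one is a special case. A Mahlo cardinal is Mahlo in $L$, and if $0^\#$ exists then every uncountable cardinal is Mahlo in $L$.
\end{proof}

In particular, if $L$ has no Mahlo cardinal, then the columns collapse at \emph{every} inaccessible $\kappa$. The six invariants then reduce to $\bb_\kappa$ and $\dd_\kappa$, whose possible values, both locally and globally, were described by Cummings and Shelah~\cite{CS}. Figure~\ref{line} shows what remains of the diagram.

\begin{figure}[ht]
\[ \kappa^+\ \longrightarrow\
\begin{array}{c}\non(\M_\kappa)\\ \|\\ \bb_\kappa\\ \|\\ \add(\M_\kappa)\end{array}
\ \longrightarrow\
\begin{array}{c}\cof(\M_\kappa)\\ \|\\ \dd_\kappa\\ \|\\ \cov(\M_\kappa)\end{array}
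\ \longrightarrow\ 2^\kappa \]
\caption{The middle part of the diagram at a non-Mahlo inaccessible, if $0^\#$ does not exist}
\label{line}
\end{figure}

The proof of Lemma~\ref{bound} breaks down at regular limit points of $E$, so our argument says nothing about Mahlo cardinals beyond Corollary~\ref{diamond-cor}.

\begin{ques} \label{strength-ques}
Does a horizontal split at an inaccessible $\kappa$ imply that $\kappa$ is weakly compact in $L$? What is the exact consistency strength of such a split?
\end{ques}


\section{The degenerate case} \label{degenerate}

In this section $\kappa$ is regular uncountable and $\lambda=2^{<\kappa}>\kappa$. There are at most $2^\lambda$ closed sets, so $\cof(\M_\kappa)\leq2^\lambda$. Brendle~\cite[Theorem 6]{Br} proved equality assuming that $\lambda\geq\kappa^{++}$ and that there are $2^\lambda$ almost disjoint functions in $\lambda^\lambda$. As he points out, the second assumption can be made to fail by forcing over a model of GCH. We replace it by a covering assumption, which can fail only in the presence of large cardinals.

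We use one result from~\cite[Corollary 2]{Br}: there is a family of at most $\cof(\M_\kappa)$ functions in $\kappa^\lambda$ such that every function in $\kappa^\lambda$ is dominated by one of them outside a set of size less than $\kappa$. The nowhere dense sets in the next proof are adapted from~\cite[Theorem 6]{Br}.

\begin{lem} \label{loc}
\begin{romanenumerate}
\item $\cf(\cof(\M_\kappa))>\lambda$.
\item There is a family of at most $\cof(\M_\kappa)$ functions $\varphi:\lambda\to[\lambda]^{<\kappa}$ such that for each $f\in\lambda^\lambda$ some $\varphi$ in the family satisfies $f(\alpha)\in\varphi(\alpha)$ for all $\alpha<\lambda$.
\end{romanenumerate}
\end{lem}

\begin{proof}
Choose $\nu<\kappa$ and distinct $s_j\in2^\nu$, $j<\kappa$. Let $\Sigma$ be obtained from $2^\nu$ by replacing each $s_j$ with all its extensions of length $\nu+j$. Then $|\Sigma|=\lambda$, and every member of $2^\kappa$ extends exactly one member of $\Sigma$. So concatenation is a homeomorphism from $\Sigma^\kappa$ onto $2^\kappa$, where $\Sigma^\kappa$ also has the topology given by initial segments. We may therefore work in $\lambda^\kappa$. This space is the disjoint union of the clopen sets $U_\alpha=\{y:y(0)=\alpha\}$, $\alpha<\lambda$, each of which is homeomorphic to the whole space. Let $\A$ be a cofinal family of meager sets of minimal size.

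(i) Suppose $\A=\bigcup_{\alpha<\lambda}\A_\alpha$ with $|\A_\alpha|<|\A|$. Choose a meager $B_\alpha\sub U_\alpha$ which is not contained in any member of $\A_\alpha$. Then $\bigcup_\alpha B_\alpha$ is meager and is not contained in any member of $\A$, a contradiction.

(ii) For $B\in\A$ and $\alpha<\lambda$ choose $y_{B,\alpha}\in U_\alpha\sem B$. Given $f\in\lambda^\lambda$, the set
\[ \{y\in\lambda^\kappa:y(j)\neq f(y(0))\mbox{ whenever }0<j<\kappa\} \]
is nowhere dense, so it is contained in some $B\in\A$. Then for every $\alpha$ there is $j(\alpha)<\kappa$ with $f(\alpha)=y_{B,\alpha}(j(\alpha))$. Since $\lambda^{<\kappa}=\lambda\leq\cof(\M_\kappa)$, Brendle's result gives a family of at most $\cof(\M_\kappa)$ functions which is cofinal in $\kappa^\lambda$ for pointwise domination. Take $g$ in this family with $j(\alpha)\leq g(\alpha)$ for all $\alpha$. Then $\varphi(\alpha)=\{y_{B,\alpha}(j):j\leq g(\alpha)\}$ works for $f$, and it depends only on $B$ and $g$.
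\end{proof}

Assume now that $\lambda\geq\kappa^{++}$, and fix a cardinal $\theta\geq\cof(\M_\kappa)$ with $\cf([\theta]^\lambda,\sub)=\theta$. Let $\Theta$ be a large regular cardinal. There is $M\prec H(\Theta)$ of size $\theta$, with $\theta+1\sub M$, such that every subset of $M$ of size at most $\lambda$ is contained in a member of $M$ of size $\lambda$. Indeed, take the union of an elementary chain $(M_i:i<\lambda^+)$ in which $M_{i+1}$ includes a cofinal subset of $[M_i]^\lambda$. Every member of $M$ of size at most $\theta$ is a subset of $M$. This applies to $2^{<\kappa}$ and to a family as in Lemma~\ref{loc}~(ii). Hence:
\begin{itemize}
\item[$(*)$] if $I\in M$, $|I|\leq\lambda$, and $f:I\to M$, then there is a function $\varphi\in M$ with $f(i)\in\varphi(i)$ and $|\varphi(i)|<\kappa$ for all $i\in I$.
\end{itemize}
To see this, cover $\ran(f)$ by a set in $M$ of size $\lambda$, and transfer this set and $I$ into $\lambda$ by maps in $M$.

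\begin{mainlem} \label{predict}
$2^\kappa\leq\theta$.
\end{mainlem}

\begin{proof}
Suppose $2^\kappa>\theta$, and let $\mu=\kappa^{++}$. Recursively choose $r=(r_\alpha:\alpha<\mu)$ with $r_\alpha\in2^\kappa$ such that $r_\alpha\neq F(r\re\alpha)$ for every function $F\in M$.

A \emph{predictor} is a function $\pi$ from $(2^\kappa)^{<\mu}$ to the power set of $2^{<\kappa}$. A \emph{branch} of a subset of $2^{<\kappa}$ is an element of $2^\kappa$ all of whose proper initial segments belong to that set. Say that $\pi$ \emph{errs} on a sequence $y$ at $\alpha\in\dom(y)$ if $y_\alpha$ is not a branch of $\pi(y\re\alpha)$. Call $\pi$ \emph{good} if $\pi\in M$ and $\pi$ errs on $r$ only at boundedly many $\alpha<\mu$. We make three observations.

(a) \emph{There is a good predictor all of whose values have size at most $\kappa$.} Apply $(*)$ to the map $(\alpha,j)\mapsto r_\alpha\re j$ on $\mu\times\kappa$. For $y$ of length $\alpha$, put $\pi(y)=2^{<\kappa}\cap\bigcup_{j<\kappa}\varphi(\alpha,j)$.

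(b) \emph{For every good $\pi$ there is a good $\pi'$ with $\pi'(r\re\alpha)\subsetneq\pi(r\re\alpha)$ for all large enough $\alpha$.} Let $F\in M$ choose a branch $F(y)$ of $\pi(y)$ whenever there is one. For large $\alpha$, the branch $F(r\re\alpha)$ exists and differs from $r_\alpha$. By $(*)$ there is $g\in\kappa^\mu\cap M$ such that $F(r\re\alpha)\re g(\alpha)\neq r_\alpha\re g(\alpha)$ for all these $\alpha$. For $y$ of length $\alpha$, obtain $\pi'(y)$ from $\pi(y)$ by removing $F(y)\re g(\alpha)$, if $F(y)$ is defined.

(c) \emph{For every set $P$ of at most $\kappa$ good predictors there is a good $\pi$ such that $\pi(r\re\alpha)\sub\pi'(r\re\alpha)$ for all $\pi'\in P$ and all large enough $\alpha$.} By $(*)$, $P$ is contained in a set $N\in M$ of at most $\kappa$ predictors. Choose $\alpha_0<\mu$ such that no member of $P$ errs on $r$ at or after $\alpha_0$. For $y$ of length $\alpha$, let $\pi(y)$ consist of those $s\in2^{<\kappa}$ which belong to $\pi'(y)$ for every $\pi'\in N$ that does not err on $y$ in $[\alpha_0,\alpha)$. Then $\pi\in M$, and the required inclusions hold. Since $|N|<\mu$, there is $\alpha_1<\mu$ such that every member of $N$ which errs on $r$ at or after $\alpha_0$ already does so in $[\alpha_0,\alpha_1)$. Therefore $\pi$ does not err on $r$ at or after $\alpha_1$.

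Starting with the predictor from (a), and using (c) and then (b) at each later step, we obtain good predictors $\pi_j$, $j<\kappa^+$, such that for all $j<j'$ we have $\pi_{j'}(r\re\alpha)\subsetneq\pi_j(r\re\alpha)$ for all large enough $\alpha$. As $\mu=\kappa^{++}$, a single $\alpha$ is large enough for all pairs $j<j'$. This gives a strictly decreasing sequence of length $\kappa^+$ of subsets of $\pi_0(r\re\alpha)$. But this set has size at most $\kappa$, a contradiction.
\end{proof}

The remaining step is a counting argument in the style of Jech and Prikry~\cite{JP}.

\begin{thm} \label{deg-thm}
Let $\kappa$ be regular uncountable with $\lambda=2^{<\kappa}\geq\kappa^{++}$. If $\theta\geq\cof(\M_\kappa)$ and $\cf([\theta]^\lambda,\sub)=\theta$, then $2^\lambda\leq\theta$.
\end{thm}

\begin{proof}
We show by induction that $2^\mu\leq\theta$ for all cardinals $\mu$ with $\kappa\leq\mu\leq\lambda$. Main Lemma~\ref{predict} is the case $\mu=\kappa$. Let $\mu>\kappa$. By the induction hypothesis $2^{<\mu}\sub M$. Given $x\in2^\mu$, use $(*)$ to find $\varphi\in M$ with $x\re\alpha\in\varphi(\alpha)$ and $|\varphi(\alpha)|<\kappa$ for all $\alpha<\mu$. Let $X\in M$ be the set of all $y\in2^\mu$ with $y\re\alpha\in\varphi(\alpha)$ for all $\alpha<\mu$.

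If $\cf(\mu)\leq\kappa$, then members of $X$ are determined by at most $\kappa$ of their restrictions, so $|X|\leq2^\kappa\leq\theta$. If $\cf(\mu)>\kappa$, then any $\kappa$ distinct members of $X$ would have distinct restrictions to some $\alpha<\mu$, so $|X|<\kappa$. In both cases $x\in X\sub M$. Hence $2^\mu\leq|M|=\theta$.
\end{proof}

\begin{cor} \label{deg-cor}
Let $\kappa$ be regular uncountable with $\lambda=2^{<\kappa}>\kappa^+$. If $0^\#$ does not exist, or if $\cof(\M_\kappa)<\lambda^{+\omega}$, then $\cof(\M_\kappa)=2^\lambda$.
\end{cor}

\begin{proof}
Put $\theta=\cof(\M_\kappa)$. By Lemma~\ref{loc}, $\cf(\theta)>\lambda$. So $\cf([\theta]^\lambda,\sub)=\theta$, by Theorem~\ref{covering} in the first case, and by the usual induction on $m$ with $\theta=\lambda^{+m}$ in the second. Now apply Theorem~\ref{deg-thm}.
\end{proof}

For example, if $0^\#$ does not exist and $2^{\aleph_0}\geq\aleph_3$, then $\cof(\M_{\omega_1})=2^{2^{\aleph_0}}$. The proof of Main Lemma~\ref{predict} needs $\kappa^{++}$ coordinates, so one case of Brendle's question is not covered.

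\begin{ques} \label{deg-ques}
Is it consistent that $\kappa$ is regular uncountable, $2^{<\kappa}=\kappa^+$, and $\cof(\M_\kappa)<2^{\kappa^+}$?
\end{ques}


\end{document}
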